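\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\DeclareMathOperator{\spn}{span}

\title{Reconstruction Codes for Two Insertions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reconstruction code allows a codeword of length $n$ to be recovered from any $N$ distinct noisy reads. For the binary channel with exactly two insertions, Ye, Liu, Zhang and Ge found the asymptotics of the least redundancy of such a code for every $N\ge5$, through a long structural analysis of confusable pairs. This paper gives a short, self-contained proof of their theorem. One pigeonhole argument, which cuts several common supersequences at the same place, replaces the structural analysis in both difficult cases, $N=n+4$ and $N=5$. The codes for these cases remain explicit, and the redundancy for $N=5$ drops from $\log_2 n+14\log_2\log_2 n+O(1)$ to $\log_2 n+2\log_2\log_2 n+O(1)$.
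\end{abstract}

\section{Introduction}\label{sec:intro}

In Levenshtein's sequence reconstruction problem \cite{Lev01a,Lev01b}, a receiver holds $N$ distinct corrupted copies of one sequence, called \emph{reads}, and has to identify that sequence. This is always possible precisely when any two error balls share fewer than $N$ elements. For insertions, the largest intersection of two balls was computed in \cite{Lev01b} for the whole space, and by Sala et al.\ \cite{Sala} for codes of a given minimum distance.

In DNA storage and racetrack memories the device dictates the number of reads, so one fixes $N$ and asks for the largest code that works. Cai et al.\ \cite{Cai} and Chrisnata et al.\ \cite{CKY} showed that, for one insertion or one deletion, a second read lowers the optimal redundancy from $\log n+O(1)$ to $\log\log n+O(1)$. (Logarithms are binary throughout.) Two deletions were treated in \cite{CKY} and by Sun and Ge \cite{SG23}.

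For two insertions, Ye, Liu, Zhang and Ge \cite{YLZG} obtained the results in Table~\ref{tab}. Nearly all of their work goes into two upper bounds. For $N=n+4$ they list every pair of sequences whose balls share $n+4$ or $n+5$ elements. For $N=5$ they carry out a second case analysis, and then apply the two-deletion code of Sima et al.\ \cite{SRB} to two overlapping families of blocks. Sun and Ge \cite{SG25} later constructed codes for $2\le N\le5$ over every alphabet, again by characterizing the confusable pairs and adding constraints to earlier codes. For any fixed number $t$ of insertions, redundancy $\log\log n+O(1)$ is known to suffice with $n^{t-1}/(t-1)!+O(n^{t-2})$ reads \cite{YLZG}; see \cite{SG25,SG26} for extensions.

\begin{table}[ht]
\centering
\caption{The theorem of \cite{YLZG}, and where each part is proved below}\label{tab}
\begin{tabular}{c|c|c|c}
\hline
Number of reads & Optimal redundancy & Lower bound & Upper bound\\
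\hline
$1\le N\le4$ & $\Theta(\log n)$ & Proposition~\ref{prop:lower}(i) & Proposition~\ref{prop:upper}(i)\\
$N=5,6$ & $\log n+O(\log\log n)$ & Proposition~\ref{prop:lower}(i) & Theorem~\ref{thm:five}\\
$7\le N\le n+3$ & $\log n+O(1)$ & Proposition~\ref{prop:lower}(i) & Proposition~\ref{prop:upper}(ii)\\
$n+4\le N\le2n+4$ & $\log\log n+O(1)$ & Proposition~\ref{prop:lower}(ii) & Theorem~\ref{thm:linear}\\
$N>2n+4$ & $0$ & trivial & Proposition~\ref{prop:upper}(iii)\\
\hline
\end{tabular}
\end{table}

Here we prove the whole table from first principles, with no classification of pairs and no auxiliary two-deletion code. Suppose that $\x$ has no long subword of small period, and that $\x$ and $\y$ differ at two distant positions. Given at most five common supersequences, there is a window between these positions in which none of them has an inserted symbol. All of them must align $\x$ with $\y$ in the same way there, since two different alignments would create a period. Hence they can all be cut at one point of $\x$ and one point of $\y$ (Lemma~\ref{lem:cut}). Both thresholds follow from this cut in a few lines. The remaining pairs differ only within $O(\log n)$ consecutive positions, and elementary checksums separate them. The same cut gives, for every $t$, the exact number of reads at which the redundancy falls to $\log\log n+O(1)$.

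The contribution is the common cut and its two corollaries. The other ingredients are known in substance, and we include their short proofs. The plan of confining the differences to a short interval and then using small checksums is that of \cite{Cai,YLZG}, and the restriction on periodic subwords goes back to Chee et al.\ \cite{Chee}. The closest precedent for the cut is in Alon et al.\ \cite{Alon}, who use non-repeating windows untouched by edits to show that most pairs at a given distance have a unique shortest common supersequence. The checksums are those of the Varshamov--Tenengolts (VT) code \cite{Lev66}, its shifted version \cite{Schoeny} and its second-order version. We analyze the last by a sign-change argument of the kind used in \cite{SRB,PZ,SGpart}.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:prelim} proves the lower bounds and the easy upper bounds. Section~\ref{sec:linear} introduces the cut and settles $N=n+4$. Section~\ref{sec:five} settles $N=5$ and assembles the theorem. Section~\ref{sec:conclusion} discusses more insertions and lists two questions.

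\section{Notations and Problem Statement}\label{sec:notation}

Let $\Sigma_2=\{0,1\}$; all sequences are binary. We write $|\x|$ for the length of $\x$, $\x\y$ for concatenation, $\x[i:j]$ for the \emph{subword} $x_i\cdots x_j$, and $\bar c=1-c$. A \emph{supersequence} of $\x$ is a sequence from which $\x$ can be obtained by deleting zero or more symbols. The ball $I_t(\x)$ consists of the supersequences of $\x$ of length $|\x|+t$, and
\[
S_t(\x,\y)\triangleq I_t(\x)\cap I_t(\y).
\]
We abbreviate this set to $S_t$ when the pair is clear.

\begin{dfn}
A set $\mathcal C\subseteq\Sigma_2^n$ is an \emph{$(n,N;B^{I(t)})$-reconstruction code} if $|S_t(\x,\y)|<N$ for all distinct $\x,\y\in\mathcal C$. Its \emph{redundancy} is $n-\log|\mathcal C|$, and $\rho(n,N;B^{I(t)})$ is the least redundancy of such a code.
\end{dfn}

The problem is to estimate $\rho(n,N)\triangleq\rho(n,N;B^{I(2)})$ as $n\to\infty$. This quantity is nonincreasing in $N$. We assume $n\ge3$ whenever codes are discussed.

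Let $\z$ be a supersequence of $\x$. Match $\x$ into $\z$ greedily: scan $\z$ from the left, and use a position whenever it carries the first unmatched symbol of $\x$. The $|\z|-|\x|$ unused positions are the \emph{$\x$-gaps} of $\z$. Thus, if $\z[1:k]$ contains $a$ of the $\x$-gaps, then $\z[1:k]$ is a supersequence of $\x[1:k-a]$, and the rest of $\z$ is a supersequence of the rest of $\x$. If moreover $k$ is not an $\x$-gap, then $z_k=x_{k-a}$.

For example, let $\x\in\Sigma_2^n$. A member of $I_1(\x)$ is specified by its gap, which is either a position $k\le n$ carrying $\bar x_k$, or the position $n+1$ carrying either symbol. Therefore
\begin{equation}\label{eq:ball}
|I_1(\x)|=n+2.
\end{equation}

For distinct $\x,\y\in\Sigma_2^n$, we always denote by $p$ and $q$ the first and last positions at which they differ, and we put
\[
\spn(\x,\y)\triangleq q-p<n.
\]
Finally, let $W_k(\x)\triangleq x_1+\cdots+x_k$. Our checksums are
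\[
\sigma_0(\x)\triangleq W_n(\x),\qquad
\sigma_1(\x)\triangleq\sum_{k=1}^nW_k(\x),\qquad
\sigma_2(\x)\triangleq\sum_{k=1}^nk\,W_k(\x).
\]
Here $\sigma_0$ is the Hamming weight, and $\sigma_1$ is the VT checksum read from right to left.

\section{Preliminary Results}\label{sec:prelim}

We begin by counting shortest common supersequences. The bound in the first lemma is known; see \cite{Sala} and \cite[Theorem 3]{Alon}.

In a shortest common supersequence of $\bu$ and $\bv$, no position is both a $\bu$-gap and a $\bv$-gap, since such a position could be deleted. The left-to-right order in which the two kinds of gap occur is called the \emph{pattern} of the supersequence.

\begin{lem}\label{lem:pattern}
Distinct shortest common supersequences of $\bu$ and $\bv$ have distinct patterns. In particular, if their length is $|\bu|+a=|\bv|+b$, then there are at most $\binom{a+b}{a}$ of them.
\end{lem}
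\begin{IEEEproof}
Let two of them first differ at position $k$. Before $k$ they have the same gaps. At $k$, each carries the first unmatched symbol of $\bu$ or that of $\bv$. As they differ there, one carries the symbol of $\bu$ and has a $\bv$-gap, while the other carries the symbol of $\bv$ and has a $\bu$-gap. So the patterns differ.
\end{IEEEproof}

This gives the basic intersection estimates of \cite{Lev01b,Sala,YLZG}.

\begin{lem}\label{lem:sizes}
Let $\x,\y\in\Sigma_2^n$ be distinct.
\begin{enumerate}[(i)]
\item $|S_1|\le2$. If $S_1=\emptyset$, then $|S_2|\le6$.
\item If $S_1\ne\emptyset$, then $|S_2|\ge n+3$. If $|S_1|=2$, then $|S_2|\ge2n+4$.
\item $|S_2|\le2n+4$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(i) Apply Lemma~\ref{lem:pattern} with $a=b=1$ and with $a=b=2$.

(ii) For each $\w\in S_1$, the set $S_2$ contains $I_1(\w)$, which has $n+3$ elements by \eqref{eq:ball}. Two such balls share at most two elements by (i).

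(iii) We use induction on $n$ and sort $S_2$ by first symbol. If $x_1\ne y_1$, which covers $n=1$, then $S_2\subseteq x_1I_1(\y)\cup y_1I_1(\x)$, a set of size $2(n+2)$. If $\x=c\bu$ and $\y=c\bv$, then $S_2\subseteq cS_2(\bu,\bv)\cup\bar cS_1(\x,\y)$, a set of size at most $(2n+2)+2$.
\end{IEEEproof}

Next we look at the checksums. Call a list of integers \emph{one-signed} if all its entries lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

\begin{lem}\label{lem:vt}
Let $\x,\y\in\Sigma_2^n$ have a common supersequence of length $n+1$, and put $D_k=W_k(\x)-W_k(\y)$.
\begin{enumerate}[(i)]
\item The list $D_0,\dots,D_n$ is one-signed.
\item If $\x\ne\y$ and $\sigma_0(\x)\equiv\sigma_0(\y)\pmod3$, then $0<|\sigma_1(\x)-\sigma_1(\y)|\le\spn(\x,\y)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(i) Let $\y$ and $\x$ arise from $\w$ by deleting positions $i$ and $j$, respectively. By symmetry assume $i\le j$. Then $D_k$ equals $0$ for $k<i$, equals $w_i-w_{k+1}$ for $i\le k<j$, and equals $w_i-w_j$ for $k\ge j$. All these values lie in $\{w_i-1,w_i\}$.

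(ii) Since $|D_n|\le1$, the congruence gives $D_n=0$. Hence $D_k=0$ unless $p\le k<q$. Also $D_p\ne0$. By (i), $0<|\sum_kD_k|\le q-p$.
\end{IEEEproof}

We can now prove every bound in Table~\ref{tab} except the two difficult ones. The second lower bound uses the clique cover argument of Chrisnata et al.\ \cite{CKY}.

\begin{prop}\label{prop:lower}
The following lower bounds hold.
\begin{enumerate}[(i)]
\item If $N\le n+3$, then $\rho(n,N)\ge\log n-1$.
\item If $N\le2n+4$, then $\rho(n,N)\ge\log\log n-2-o(1)$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
Let $\mathcal C$ be an $(n,N;B^{I(2)})$-reconstruction code.

(i) By Lemma~\ref{lem:sizes}(ii), the balls $I_1(\x)$ with $\x\in\mathcal C$ are disjoint. So $(n+2)|\mathcal C|\le2^{n+1}$.

(ii) By Lemma~\ref{lem:sizes}(ii), no two codewords have $|S_1|=2$. Put $k=\lfloor\frac14\log n\rfloor$ and
\[
Q=\{(01)^i(10)^{k-i}:0\le i\le k\}.
\]
Any two members of $Q$ have the form $\bu(01)^j\bv$ and $\bu(10)^j\bv$ with $j\ge1$, so they share the two supersequences $\bu(01)^j0\bv$ and $\bu(10)^j1\bv$.

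Divide each sequence of length $n$ into $r=\lfloor n/(2k)\rfloor$ blocks of length $2k$ and a remainder. The sequences with some block in $Q$ fall into classes of size $k+1$, obtained by letting the first such block range over $Q$. Each class contains at most one codeword. The fraction of sequences with no block in $Q$ is at most $(1-4^{-k})^r\le e^{-r/\sqrt n}=o(1/k)$. Hence $|\mathcal C|\le(1+o(1))2^n/(k+1)$.
\end{IEEEproof}

\begin{prop}\label{prop:upper}
The following upper bounds hold.
\begin{enumerate}[(i)]
\item $\rho(n,1)\le4\log(n+3)$.
\item $\rho(n,7)\le\log(3n)$.
\item $\rho(n,2n+5)=0$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
(i) For each $\x$, at most $(n+2)(n+3)\binom{n+2}{2}\le(n+3)^4$ sequences $\y$, including $\x$ itself, have $S_2(\x,\y)\ne\emptyset$. Choose codewords greedily.

(ii) Take a largest set of sequences on which $\sigma_0\bmod3$ and $\sigma_1\bmod n$ are constant. Any two of them have $S_1=\emptyset$ by Lemma~\ref{lem:vt}(ii), and so $|S_2|\le6$.

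(iii) By Lemma~\ref{lem:sizes}(iii), the whole space is a code.
\end{IEEEproof}

\section{Reconstruction Codes for $N=n+4$}\label{sec:linear}

We first discard the sequences that have a long subword of small period. Put
\[
P\triangleq\lceil\log n\rceil+3,\qquad L\triangleq21(P+2).
\]
Let $R$ be the set of $\x\in\Sigma_2^n$ in which no subword of length $P$ occurs at two starting positions that differ by $1$, $2$, $3$ or $4$. There are at most $4n$ such pairs of positions. In a uniformly random sequence, the two subwords at a given pair agree with probability $2^{-P}$, because each symbol of the later one must equal a specified earlier symbol. Since $4n\cdot2^{-P}\le\frac12$, we have
\begin{equation}\label{eq:R}
|R|\ge2^{n-1}.
\end{equation}

The next lemma is the main step of the paper.

\begin{lem}[Common cut]\label{lem:cut}
Let $\x\in R$ and $\y\in\Sigma_2^n$ be distinct, with $\spn(\x,\y)\ge L$. Let $Z\subseteq S_1\cup S_2$ with $1\le|Z|\le5$. Then there are factorizations
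\[
\x=\x'\x'',\qquad\y=\y'\y'',\qquad\text{with }\x'\ne\y'\text{ and }\x''\ne\y'',
\]
such that every $\z\in Z$ can be written as $\z'\z''$, where $\z'$ is a common supersequence of $\x',\y'$ and $\z''$ is a common supersequence of $\x'',\y''$.
\end{lem}
\begin{IEEEproof}
Mark each integer that is an $\x$-gap or a $\y$-gap of some member of $Z$. There are at most $20$ marks. The set $\{p+1,\dots,q\}$ contains $21$ disjoint intervals of $P+2$ integers, so one of them, say $J=\{j+1,\dots,j+P+2\}$, has no mark.

Take $\z\in Z$, and let $a,b\in\{0,1,2\}$ be the numbers of its $\x$-gaps and $\y$-gaps to the left of $J$. Then $z_k=x_{k-a}=y_{k-b}$ for all $k\in J$. Letting $k$ run from $j+b+1$ to $j+b+P$, we obtain
\[
\x[i+1:i+P]=\y[j+1:j+P],\qquad\text{where }i=j+b-a.
\]
The subword on the right does not depend on $\z$, and the values of $i$ arising from different members of $Z$ differ by at most $4$. Since $\x\in R$, they all give the same $i$.

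Put $\x'=\x[1:i]$ and $\y'=\y[1:j]$. For each $\z\in Z$, the prefix $\z'=\z[1:j+b]$ has length $i+a=j+b$ and contains exactly $a$ of the $\x$-gaps and $b$ of the $\y$-gaps. So $\z'$ and the remaining suffix $\z''$ are as required. Finally, $\x'\ne\y'$ and $\x''\ne\y''$. If $i\ne j$, this holds because the lengths differ; if $i=j$, it holds because $p\le j<q$.
\end{IEEEproof}

\begin{cor}\label{cor:one}
Let $\x\in R$ and $\y\in\Sigma_2^n$ be distinct, with $\spn(\x,\y)\ge L$. If $\w\in S_1$, then $S_2=I_1(\w)$, and hence $|S_2|=n+3$.
\end{cor}
\begin{IEEEproof}
Clearly $I_1(\w)\subseteq S_2$. Given $\z\in S_2$, apply Lemma~\ref{lem:cut} to $Z=\{\w,\z\}$. As $\w$ is only one symbol longer than $\x$, we have $\w'=\x'$ or $\w''=\x''$. Likewise $\w'=\y'$ or $\w''=\y''$. Since $\x'\ne\y'$ and $\x''\ne\y''$, it follows that $\w=\x'\y''$ or $\w=\y'\x''$. In both cases $\z=\z'\z''$ is a supersequence of $\w$.
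\end{IEEEproof}

It remains to exclude the pairs with $S_1\ne\emptyset$ and span less than $L$, which a shifted VT code does.

\begin{thm}[$N=n+4$]\label{thm:linear}
For any integers $c_0,c_1$, the set
\[
\mathcal C=\{\x\in R:\ \sigma_0(\x)\equiv c_0\ (\mathrm{mod}\ 3),\ \ \sigma_1(\x)\equiv c_1\ (\mathrm{mod}\ L)\}
\]
is an $(n,n+4;B^{I(2)})$-reconstruction code. For some $c_0,c_1$, its redundancy is at most $\log(6L)=\log\log n+O(1)$.
\end{thm}
\begin{IEEEproof}
Let $\x,\y\in\mathcal C$ be distinct. If $S_1=\emptyset$, then $|S_2|\le6\le n+3$. Otherwise, Lemma~\ref{lem:vt}(ii) shows that $|\sigma_1(\x)-\sigma_1(\y)|$ is a positive multiple of $L$ that is at most $\spn(\x,\y)$. Then $|S_2|=n+3$ by Corollary~\ref{cor:one}. The $3L$ codes partition $R$, so the redundancy bound follows from \eqref{eq:R}.
\end{IEEEproof}

\section{Reconstruction Codes for $N=5$}\label{sec:five}

Now consider pairs with $S_1=\emptyset$. When the span is large, the cut lets us count the two halves of a supersequence separately, and this lowers the bound from six to four.

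\begin{cor}\label{cor:two}
Let $\x\in R$ and $\y\in\Sigma_2^n$ be distinct, with $\spn(\x,\y)\ge L$. If $S_1=\emptyset$, then $|S_2|\le4$.
\end{cor}
\begin{IEEEproof}
Suppose not, and apply Lemma~\ref{lem:cut} to a set $Z$ of five members of $S_2$. Each $\z\in Z$ is a shortest common supersequence of $\x$ and $\y$. Hence $\z'$ is shortest for $\x',\y'$ and $\z''$ is shortest for $\x'',\y''$, since shortening either half would shorten $\z$. In particular, the numbers $a=|\z'|-|\x'|$ and $b=|\z'|-|\y'|$ do not depend on $\z$. The corresponding numbers for $\z''$ are $2-a$ and $2-b$. By Lemma~\ref{lem:pattern},
\[
5=|Z|\le\binom{a+b}{a}\binom{4-a-b}{2-a}.
\]
We have $a+b\ne0$ because $\x'\ne\y'$, and $a+b\ne4$ because $\x''\ne\y''$. For $a+b=1,2,3$, the product is at most $1\cdot3$, $2\cdot2$, $3\cdot1$, respectively. This is a contradiction.
\end{IEEEproof}

When the span is small, the checksum $\sigma_2$ separates the pair, even modulo a small number.

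\begin{lem}\label{lem:second}
Let $\x,\y\in\Sigma_2^n$ be distinct, with $\sigma_0(\x)\equiv\sigma_0(\y)\pmod3$ and $\sigma_1(\x)\equiv\sigma_1(\y)\pmod n$. Then $S_1=\emptyset$. If moreover $|S_2|\ge3$, then
\[
0<|\sigma_2(\x)-\sigma_2(\y)|<\spn(\x,\y)^2.
\]
\end{lem}
\begin{IEEEproof}
Lemma~\ref{lem:vt}(ii) gives $S_1=\emptyset$, so the members of $S_2$ are shortest common supersequences. Only two patterns begin with two gaps of the same kind. If $|S_2|\ge3$, then by Lemma~\ref{lem:pattern} some $\z\in S_2$ has one gap of each kind among its first two gaps. Cut $\z$ just after its second gap, say at position $m+1$. This shows that $\x[1:m]$ and $\y[1:m]$ have a common supersequence one symbol longer than themselves, and so do $\x[m+1:n]$ and $\y[m+1:n]$.

Put $D_k=W_k(\x)-W_k(\y)$. Apply Lemma~\ref{lem:vt}(i) to the two prefixes, and to the reversals of the two suffixes. We find that each of the lists
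\[
(D_k)_{0\le k\le m}\qquad\text{and}\qquad(D_n-D_k)_{m\le k\le n}
\]
is one-signed. Thus $|D_n|\le|D_m|+|D_n-D_m|\le2$, and the congruence for $\sigma_0$ gives $D_n=0$. Consequently $(D_k)_{k\ge m}$ is one-signed too, and $D_k=0$ unless $p\le k<q$. Now $|\sum_kD_k|\le q-p<n$, and the congruence for $\sigma_1$ gives $\sum_kD_k=0$.

Since $D_p\ne0$, both $1$ and $-1$ occur among the $D_k$. So the lists $(D_k)_{k\le m}$ and $(D_k)_{k\ge m}$ are both nonzero and have opposite signs. In particular $D_m=0$ and $p<m<q$. Using $\sum_kD_k=0$, we get
\[
\sigma_2(\x)-\sigma_2(\y)=\sum_kkD_k=\sum_{k=p}^{q-1}(k-m)D_k.
\]
In the last sum, all nonzero terms have the same sign, the term $k=p$ is nonzero, and each of the $q-p$ terms has absolute value less than $q-p$.
\end{IEEEproof}

\begin{thm}[$N=5$]\label{thm:five}
For any integers $c_0,c_1,c_2$, the set
\[
\mathcal E=\{\x\in R:\ \sigma_0(\x)\equiv c_0\ (\mathrm{mod}\ 3),\ \ \sigma_1(\x)\equiv c_1\ (\mathrm{mod}\ n),\ \ \sigma_2(\x)\equiv c_2\ (\mathrm{mod}\ L^2)\}
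\]
is an $(n,5;B^{I(2)})$-reconstruction code. For some $c_0,c_1,c_2$, its redundancy is at most $\log(6nL^2)=\log n+2\log\log n+O(1)$.
\end{thm}
\begin{IEEEproof}
Suppose that distinct $\x,\y\in\mathcal E$ have $|S_2|\ge5$. By Lemma~\ref{lem:second}, $S_1=\emptyset$, and $|\sigma_2(\x)-\sigma_2(\y)|$ is a positive multiple of $L^2$ that is less than $\spn(\x,\y)^2$. So $\spn(\x,\y)>L$, which contradicts Corollary~\ref{cor:two}. The $3nL^2$ codes partition $R$, so the redundancy bound follows from \eqref{eq:R}.
\end{IEEEproof}

Collecting the bounds, we arrive at the main theorem of \cite{YLZG}. That paper writes $\Theta(1)$ for the bounded terms that we write as $O(1)$.

\begin{thm}\label{thm:main}
As $n\to\infty$, uniformly in $N$,
\[
\rho(n,N;B^{I(2)})=
\begin{cases}
\Theta(\log n),&1\le N\le4,\\
\log n+O(\log\log n),&N=5,6,\\
\log n+O(1),&7\le N\le n+3,\\
\log\log n+O(1),&n+4\le N\le2n+4,\\
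0,&N>2n+4.
\end{cases}
\]
\end{thm}
\begin{IEEEproof}
Proposition~\ref{prop:lower} gives the lower bounds. By monotonicity in $N$, an upper bound is needed only at the smallest $N$ of each range. Proposition~\ref{prop:upper} covers $N=1$, $7$ and $2n+5$, Theorem~\ref{thm:five} covers $N=5$, and Theorem~\ref{thm:linear} covers $N=n+4$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Both difficult cases of Theorem~\ref{thm:main} rest on one fact: if a sequence in $R$ differs from another sequence at two distant positions, then any five of their common supersequences of length at most $n+2$ have a common cut.

The argument for $N=n+4$ extends to any fixed number $t$ of insertions. For this extension only, we quote two results. First, $|I_t(\x)|=\sum_{i=0}^t\binom{n+t}{i}$ for every $\x\in\Sigma_2^n$ \cite{Lev01b}. Second, for fixed $t\ge\ell\ge1$ and $\x,\y\in\Sigma_2^n$, Sala et al.\ \cite{Sala} proved that
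\begin{equation}\label{eq:sala}
S_{\ell-1}(\x,\y)=\emptyset\quad\Longrightarrow\quad|S_t(\x,\y)|=O(n^{t-\ell}).
\end{equation}
The next statement replaces the estimate $n^{t-1}/(t-1)!+O(n^{t-2})$ mentioned in Section~\ref{sec:intro} by an exact threshold.

\begin{prop}
Fix $t\ge2$ and let $M=\sum_{i=0}^{t-1}\binom{n+t}{i}$. Then
\[
\rho(n,M;B^{I(t)})\ge\log n-1\qquad\text{and}\qquad\rho(n,M+1;B^{I(t)})=\log\log n+O(1).
\]
\end{prop}
\begin{IEEEproof}
For each $\w\in S_1$, the set $S_t$ contains the ball $I_{t-1}(\w)$, of size $M=\Theta(n^{t-1})$. Two such balls share $O(n^{t-2})$ elements by \eqref{eq:sala}. So $S_1\ne\emptyset$ implies $|S_t|\ge M$, and for large $n$, $|S_1|=2$ implies $|S_t|\ge M+1$. Both lower bounds now follow as in Proposition~\ref{prop:lower}.

For the upper bound, take $P=\lceil\log(4tn)\rceil$ and $L=(2t+3)(P+t)$, and define $R$ by forbidding repetitions at distances $1,\dots,2t$. Then \eqref{eq:R} still holds. The proof of Lemma~\ref{lem:cut} applies to $Z=\{\w,\z\}$ with $\w\in S_1$ and $\z\in S_t$: there are at most $2t+2$ marks, the interval $J$ has $P+t$ elements, and $0\le a,b\le t$. As in Corollary~\ref{cor:one}, we get $S_t=I_{t-1}(\w)$ whenever $\x\in R$, $\spn(\x,\y)\ge L$ and $\w\in S_1$. Consider the code of Theorem~\ref{thm:linear} with these parameters. A pair of codewords with $S_1\ne\emptyset$ has span at least $L$, and so $|S_t|=M$. Any other pair has $|S_t|=O(n^{t-2})$ by \eqref{eq:sala}, which is at most $M$ for large $n$.
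\end{IEEEproof}

The present method leaves two questions unanswered.
\begin{enumerate}[(1)]
\item Is $\rho(n,5)-\log n$ bounded? We do not claim that the coefficient $2$ in Theorem~\ref{thm:five} is best possible. For two deletions, the coefficient $1$ is attained in \cite{SG23}.
\item What is the leading term of $\rho(n,N)$ for $N\le4$? Upper bounds for $2\le N\le4$ appear in \cite{SG25}. A common cut alone cannot reach these values of $N$, because the product $2\cdot2$ in Corollary~\ref{cor:two} allows four common supersequences at any span.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Lev01a}
V.~I. Levenshtein, ``Efficient reconstruction of sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~1, pp.~2--22, 2001.

\bibitem{Lev01b}
V.~I. Levenshtein, ``Efficient reconstruction of sequences from their subsequences or supersequences,'' \emph{J. Combin. Theory Ser. A}, vol.~93, no.~2, pp.~310--332, 2001.

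\bibitem{Sala}
F.~Sala, R.~Gabrys, C.~Schoeny, and L.~Dolecek, ``Exact reconstruction from insertions in synchronization codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{Cai}
K.~Cai, H.~M. Kiah, T.~T. Nguyen, and E.~Yaakobi, ``Coding for sequence reconstruction for single edits,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, 2022; arXiv:2001.01376.

\bibitem{CKY}
J.~Chrisnata, H.~M. Kiah, and E.~Yaakobi, ``Correcting deletions with multiple reads,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~11, 2022; see also arXiv:2004.06032.

\bibitem{SG23}
Y.~Sun and G.~Ge, ``Correcting two-deletion with a constant number of reads,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~5, 2023.

\bibitem{YLZG}
Z.~Ye, X.~Liu, X.~Zhang, and G.~Ge, ``Reconstruction of sequences distorted by two insertions,'' arXiv:2302.09798, 2023.

\bibitem{SRB}
J.~Sima, N.~Raviv, and J.~Bruck, ``Two deletion correcting codes from indicator vectors,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~4, 2020.

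\bibitem{SG25}
Y.~Sun and G.~Ge, ``Reconstruction codes for deletions and insertions: Connection, distinction, and construction,'' arXiv:2508.14386, 2025.

\bibitem{SG26}
Y.~Sun and G.~Ge, ``Extremal deletion-ball intersections under run-count and lower-order deletion-ball intersection constraints,'' arXiv:2606.25822, 2026.

\bibitem{Chee}
Y.~M. Chee, H.~M. Kiah, A.~Vardy, V.~K. Vu, and E.~Yaakobi, ``Coding for racetrack memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{Alon}
N.~Alon, G.~Bourla, B.~Graham, X.~He, and N.~Kravitz, ``Logarithmically larger deletion codes of all distances,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024; arXiv:2209.11882.

\bibitem{Lev66}
V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp.~707--710, 1966.

\bibitem{Schoeny}
C.~Schoeny, A.~Wachter-Zeh, R.~Gabrys, and E.~Yaakobi, ``Codes correcting a burst of deletions or insertions,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

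\bibitem{PZ}
Y.~Pi and Z.~Zhang, ``Two-insertion/deletion/substitution correcting codes,'' arXiv:2401.11231, 2024.

\bibitem{SGpart}
Y.~Sun and G.~Ge, ``Correcting errors through partitioning and burst-deletion correction,'' arXiv:2506.07609, 2025.

\end{thebibliography}
\end{document}
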